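\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\po}{\mathbf{p_0}}
\newcommand{\px}{\mathbf{p_x}}
\newcommand{\py}{\mathbf{p_y}}
\newcommand{\pz}{\mathbf{p_z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\newtheorem{lemma}{\textsc{Lemma}}[section]
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large All meromorphic solutions of 3D Lotka-Volterra systems without self-interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the meromorphic solutions of every three-dimensional Lotka-Volterra system with complex coefficients and no self-interaction terms. For the $ABC$ subfamily, Meng and Halburd gave a list that was intended to be complete. We show that five one-parameter families, two Riccati families and one isolated solution must be added to it, and that the enlarged list is complete. We also settle the systems that cannot be put in $ABC$ form, including the three-species food chain. The proof uses local series, Nevanlinna theory and the behaviour of periodic solutions at the ends of a period strip. It needs no computer algebra.
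\end{abstract}

\section{Introduction}

Kowalevskaya's work on the spinning top \cite{Kow} established the principle that an autonomous system whose solutions are all meromorphic should be integrable. A system that fails this test may still have a few meromorphic solutions, and these can often be written in closed form. It is harder to prove that none has been overlooked, because local series cannot decide whether a solution stays single-valued in the whole plane.

We solve this problem for the nine-parameter Lotka-Volterra system
\begin{equation}\label{LV}
x'=x(a_{12}y+a_{13}z+\lambda),\quad y'=y(a_{21}x+a_{23}z+\mu),\quad z'=z(a_{31}x+a_{32}y+\nu).
\end{equation}
We call $\lambda,\mu,\nu$ the \emph{rates}, put $a_{ii}=0$ and write
\[
D=\det(a_{ij})=a_{12}a_{23}a_{31}+a_{13}a_{21}a_{32}.
\]
Systems, and their solutions, are \emph{equivalent} if they differ by permuting $x,y,z$, multiplying them by non-zero constants, and making an affine change of $t$. Unless both products in $D$ vanish, (\ref{LV}) is equivalent to an $ABC$ system
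\begin{equation}\label{ABC}
x'=x(Cy+z+\lambda),\quad y'=y(Az+x+\mu),\quad z'=z(Bx+y+\nu).
\end{equation}

Integrable cases were studied in \cite{BRGD,GMRSW,CD,Maier}. Meng and Halburd \cite{MH} were the first to seek all meromorphic solutions of (\ref{ABC}), and their Theorem 1.1 states a complete list. That list has omissions. For example, every solution in it with $xyz\not\equiv0$ either lies on a straight line or has two equal rates. However,
\begin{equation}\label{example}
x=\frac{\e^{2t}}{(\e^t-1)(\e^t-2)},\qquad y=\frac{2}{3(\e^t-1)(\e^t-2)},\qquad z=\frac{-3}{\e^t-2}
\end{equation}
solves (\ref{ABC}) with $(A,B,C)=(2,-\frac23,\frac32)$ and $(\lambda,\mu,\nu)=(0,-3,-\frac13)$.

Our classification uses three normal forms:
\begin{align}
x'&=x(y+z+\lambda), & y'&=y(x+Az+\mu), & z'&=z(Bx+Ey+\nu);\label{N}\\
x'&=x(z+\lambda), & y'&=y(Az+\mu), & z'&=z(x+y+\nu);\label{Ch}\\
x'&=x(c_3y-c_2z+\lambda), & y'&=y(c_1z-c_3x+\mu), & z'&=z(c_2x-c_1y+\nu).\label{Sk}
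\end{align}
For $E\ne0$, (\ref{N}) is (\ref{ABC}) with $C=1/E$ and $y$ rescaled. System (\ref{Ch}) is the food chain. Whenever the denominators are non-zero, we put
\[
\alpha=-\frac{a_{12}}{a_{32}}-\frac{a_{13}}{a_{23}},\qquad
\beta=-\frac{a_{21}}{a_{31}}-\frac{a_{23}}{a_{13}},\qquad
\gamma=-\frac{a_{31}}{a_{21}}-\frac{a_{32}}{a_{12}}.
\]
Throughout, $\tau=\e^t$, and $K,K_j$ denote constants.

\begin{theorem}\label{main}
Up to equivalence, the non-constant meromorphic solutions of (\ref{LV}) are exactly the non-constant members of the following classes.
\begin{enumerate}[label=(\alph*)]
\item \emph{Reducible solutions.} Here $z=K\exp\int(a_{31}x+a_{32}y+\nu)\,dt$, where $K=0$ or $a_{13}=a_{23}=0$, and one of the following holds:
\begin{itemize}
\item $x$ and $y$ are constants satisfying the first two equations;
\item $a_{12}xy\equiv0$, $x=K_1\e^{\lambda t}$ and $y=K_2\exp\int(a_{21}x+\mu)\,dt$;
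\item $a_{12}=a_{21}=1$, $\lambda=\mu$, $y=x+K_1\e^{\lambda t}$ and $x'=x(x+K_1\e^{\lambda t}+\lambda)$, with $a_{31}+a_{32}\in\mathbb Z$ if $K\neq0$ and $x$ has a pole.
\end{itemize}
\item \emph{Lines.} Here $w'=w(K_1w+K_2)$, each variable is a constant multiple of $1$, $w$ or $K_1w+K_2$, and its bracket in (\ref{LV}) equals $0$, $K_1w+K_2$ or $K_1w$ respectively.
\item \emph{All solutions of the following systems with $\lambda=\mu=\nu$:}
\begin{itemize}
\item system (\ref{Sk}) with $c_1+c_2+c_3=0$, or with $(c_1,c_2,c_3)$ equal to $(1,\frac1k,-\frac1k)$ for some $k\in\mathbb N$, $(\frac12,\frac12,0)$, $(\frac13,\frac13,\frac13)$, $(\frac12,\frac14,\frac14)$ or $(\frac12,\frac13,\frac16)$;
\item system (\ref{LV}) with $(\alpha,\beta,\gamma)=(1,1,1)$, $(1,2,2)$, $(1,2,3)$ or $(1,2,4)$.
\end{itemize}
\item \emph{The Riccati families} R1--R6 of Table \ref{tab1}.
\item \emph{The conics} C1--C5 of Table \ref{tab1}.
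\item \emph{Six isolated solutions of (\ref{N}).} Solutions S1--S5 are
\[
x=\frac{\theta w^a(w-1)^{p+1-a}}{P},\quad y=-\frac{(1+z_0)w^b(w-1)^{m+p+1-b}}{PQ},\quad z=\frac{z_0w^cP^\gamma}{Q},
\]
with the data of Table \ref{tab2}. Here $w=\tau/(\tau-1)$, $p=\deg P$, $m=\deg Q$ and
\begin{equation}\label{theta}
A=-E=\frac{(\gamma+1)\theta}{\theta+1},\qquad B=\frac{\theta-\gamma}{\theta+1},\qquad z_0=-\frac{\theta+1}{A}.
\end{equation}
Solution S6 has $A^2-A+1=0$, $B=-1/A$, $E=-A$ and
\[
x=\frac{(A-1)\tau^2}{(\tau-1)(\tau-A)},\quad y=\frac{(A^{-1}-1)\tau^2}{(\tau-1)(\tau-A^{-1})},\quad z=-\frac{(1+A^{-1})\tau(\tau-1)}{\tau^2-\tau+1}.
\]
\end{enumerate}
In (e) and (f), the rates are the values of $x'/x-a_{12}y-a_{13}z$ and its two analogues at $\tau=0$.
\end{theorem}

\begin{table}[ht]
\caption{Riccati families and conics. Here $s\in\C\setminus\{0,1\}$, and no denominator may vanish identically.}\label{tab1}
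\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|p{5.7cm}|p{8cm}|}
\hline
&System&Solution\\\hline
R1&(\ref{N}), $B=E=0$&$z=K\e^{\nu t}$ with $(1-A)z\equiv\mu-\lambda$, \ $y=x+h$, \ $h'=(z+\lambda)h$, \ $x'=x(x+h+z+\lambda)$\\\hline
R2&(\ref{N}), $A=1$, $B+E=0$, $\lambda=\mu$&$z=K\e^{\nu t}$, \ $y=x$, \ $x'=x(x+z+\lambda)$\\\hline
R3&(\ref{Ch}), $A=1$, $\lambda=\mu$&$z=K\e^{\nu t}$, \ $y=-x$, \ $x'=x(z+\lambda)$\\\hline
R4&(\ref{N}), $A=1$, $B+E=-1$, $\lambda=\mu$, $\nu\in\{0,\lambda\}$&$z'=\frac12z^2+\lambda z+K\e^{2\nu t}$, \ $x=y=\nu-z'/z$\\\hline
R5&(\ref{N}), $(A,B,E)=(1,0,-1)$, $\lambda=\mu$, $\nu=0$&$x'=x(x+K)$, \ $y=\frac{x'}{x+\lambda}$, \ $z=\frac{\lambda(K-\lambda)}{x+\lambda}$\\\hline
R6&(\ref{N}), $(A,B,E)=(1,-1,-1)$, $\lambda=\mu$, $\nu=0$&$\rho'=\frac\lambda2(\rho^2-1)+K\rho$, \ $x=\rho y=\frac{\rho'}{1-\rho}$, \ $z=\frac{\lambda(1-\rho)^2}{2\rho}$\\\hline
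C1&(\ref{N}), $A=\frac{s+s^a}{s+s^b}$, $B=\frac{s-\gamma s^b}{s^b-s^a}$, $E=-\gamma-B$; $a,b\in\{0,1,2\}$, $\gamma\in\{0,1\}$&$x=\frac{(s-1)\tau^a}{(\tau-1)(\tau-s)}$, \ $y=\tau^{b-a}x$, \ $z=-\frac{s+s^b}{\tau-s}\left(\frac{\tau-1}{s-1}\right)^\gamma$\\\hline
C2&(\ref{N}), $A=-E=1/s$, $B=A-\gamma$; $a,c,\gamma\in\{0,1\}$, $c\gamma=0$&$x=\frac{-\tau^a}{\tau-1}$, \ $y=\frac{(s-1)\tau^2}{(\tau-1)(\tau-s)}$, \ $z=-\frac{s^{2-c}\tau^c}{\tau-s}\left(\frac{\tau-1}{s-1}\right)^\gamma$\\\hline
C3&(\ref{N}), $A=B=E=0$; $a\in\{0,1\}$&$x=\frac{-\tau^a}{\tau-1}$, \ $y=\frac{-\tau^2}{\tau-1}$, \ $z=\tau$\\\hline
C4&(\ref{Ch}), $A=-1$&$x=\frac{-\tau^2}{\tau-1}$, \ $y=\tau-1$, \ $z=\frac{-\tau}{\tau-1}$\\\hline
C5&(\ref{Ch}), $A=1$; integers $0\le a<b\le2$&$x=\frac{\tau^a}{(b-a)(\tau-1)^2}$, \ $y=-\tau^{b-a}x$, \ $z=\frac{-2\tau}{\tau-1}$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Data for the isolated solutions}\label{tab2}
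\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|c|l|l|}
\hline
&$\gamma$&$\theta$&$(a,b,c)$&$P$&$Q$\\\hline
S1&1&$\theta^2-\theta+2=0$&$(2,2,1)$&$w-\theta/2$&$w-\theta/(\theta+2)$\\
S2&1&$\theta=2$&$(2,1,0)$&$w^2-5/3$&$w-5/4$\\
S3&2&$\theta^3-\theta^2-2\theta+3=0$&$(2,0,0)$&$w+1/(\theta-1)$&$w-(\theta-2)/(\theta-1)$\\
S4&1&$\theta^2=3$&$(3,0,0)$&$w^2+w-5+\theta(w-3)$&$w-2$\\
S5&3&$\theta=2$&$(2,0,0)$&$w+1$&$w^2+w+1$\\\hline
\end{tabular}
\end{table}

Inspection of the list gives the following sharp bounds.

\begin{corollary}
Suppose that $D\ne0$ and the rates are not all equal. Then every meromorphic solution with $xyz\not\equiv0$ is rational in $t$ or in $\e^{\delta t}$ for some $\delta$. It has at most four poles (per period), and at most two if the rates are pairwise distinct.
\end{corollary}

One part of Theorem \ref{main} is quoted rather than reproved: the systems in (c) that have $ABC$ form have only meromorphic solutions. They are the known integrable cases; see \cite{BRGD,GMRSW} and \cite[Sections 5.1, 5.3, 5.4, 6.4 and 6.12]{MH}. Our proof of completeness does not depend on the results of \cite{MH}, although it uses several of its ideas, as described in section \ref{disc}. The proof occupies sections \ref{red}--\ref{Dn0}.

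\section{Local series analysis}\label{local}

The expansions below go back to \cite{GMRSW}, and we name the poles as in \cite{MH}. Assume that $xyz\not\equiv0$, and put $u=t-t_0$. By uniqueness for the initial value problem, a variable can vanish only at a pole of the solution. If no variable has a multiple pole at $t_0$, then
\begin{equation}\label{res}
(\ord x,\ord y,\ord z)^T=(a_{ij})(\res x,\res y,\res z)^T.
\end{equation}
Since $a_{ii}=0$, at least two variables are infinite at such a pole. The orders are therefore $(-1,-1,-1)$, $(\alpha,-1,-1)$, $(-1,\beta,-1)$ or $(-1,-1,\gamma)$, where the relevant one of $\alpha,\beta,\gamma$ is a non-negative integer. These are the $\po$, $\px$, $\py$ and $\pz$ poles.

For the rest of this section let $D\ne0$. Then $x,y,z$ are affine combinations of $x'/x$, $y'/y$ and $z'/z$, so all poles are simple.

Suppose that there is a $\pz$ pole. Then $a_{12}a_{21}\neq0$. Exchanging $x$ and $y$ if necessary, we can scale the system to (\ref{N}), where $D=AB+E$ and $\gamma=-B-E$. Both $x$ and $y$ have residue $-1$. Taking residues in
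\begin{equation}\label{diff}
(y-x)'=z(Ay-x)+\mu y-\lambda x
\end{equation}
gives
\begin{equation}\label{compat}
(1-A)z(t_0)=\mu-\lambda.
\end{equation}
If $\gamma=0$, then $D=E(1-A)$, so $A\ne1$. Hence $z$ has the same value at all $\pz$ poles, and
\begin{equation}\label{iff}
\gamma\ge1\iff\lambda=\mu.
\end{equation}
The $k$th coefficients after the leading ones satisfy a linear system with determinant $k(k^2-1)$. The series is thus determined by $\zeta=(y-x)(t_0)$ and, if $\gamma\ge1$, by the leading coefficient of $z$. Give these parameters the weights $1$ and $\gamma+1$. By induction, the coefficient of $u^{k-1}$ in each variable is a polynomial in them of weighted degree at most $k$. The $\px$ and $\py$ poles are analogous.

At a $\po$ pole, the residues $x_0,y_0,z_0$ are fixed by (\ref{res}). The recursion for the later coefficients has matrix $k-\mathcal K$, where $\mathcal K=(a_{ij})\operatorname{diag}(x_0,y_0,z_0)$. As $\mathcal K$ has trace $0$ and the eigenvalue $-1$,
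\begin{equation}\label{det}
\det(k-\mathcal K)=(k+1)(k^2-k-\Delta),\qquad \Delta=Dx_0y_0z_0\ne0.
\end{equation}
So there is at most one positive integer resonance $k$, and $k\ge2$. In particular, the constant terms are the same at all $\po$ poles. Without such a resonance the whole series is unique.

In (\ref{N}), equation (\ref{res}) gives $Dz_0=\gamma+1$, so $\mathcal K_{12}\mathcal K_{21}=\Delta/(\gamma+1)$. If all four types of pole occur, the coefficient of $k$ in (\ref{det}) therefore yields
\begin{equation}\label{sum}
\frac1{\alpha+1}+\frac1{\beta+1}+\frac1{\gamma+1}=1+\frac1\Delta.
\end{equation}

Finally, if $\lambda=\mu=\nu$, then $\e^{-\lambda t}(x,y,z)$ solves the \emph{homogeneous} system, with all rates zero, in the local variable $\tilde u=\int_{t_0}^t\e^{\lambda t}dt$. At a $\po$ pole, its expansion is $\tilde u^{-1}$ times a power series in $\tilde u^k$. This series is constant if there is no positive integer resonance.

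\section{Main lemmas}

We use the standard notation of Nevanlinna theory \cite{Hay,Laine}. For a non-constant meromorphic solution, let $T(r)=T(r,x)+T(r,y)+T(r,z)$. Let $S(r)$ denote any quantity that is $o(T(r))$ outside a set of finite measure. A function $f$ is \emph{small} if $T(r,f)=S(r)$. A function algebraic over the field of small functions is itself small.

Let $\M$ be the set of $f\in\C(x,y,z)$ with $m(r,f)=S(r)$. By the lemma on the logarithmic derivative, $\M$ is a ring, is closed under differentiation, and contains the three brackets in (\ref{LV}). If $D\neq0$, it therefore contains $\C[x,y,z]$. We call a type of pole \emph{abundant} if its counting function is not $S(r)$.

\begin{lemma}\label{small}
A small function that takes one finite value at all poles of an abundant type is constant.
\end{lemma}
\begin{proof}
Otherwise the First Main Theorem bounds the counting function of these poles by $S(r)$.
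\end{proof}

The next lemma is Eremenko's finiteness argument \cite{Er}.

\begin{lemma}\label{finite}
Suppose that $x$ is non-constant and has no zeros, and that only finitely many Laurent series occur at the poles of some abundant type. Then the solution is rational in $t$ or in $\e^{\delta t}$ for some $\delta$.
\end{lemma}
\begin{proof}
If there are finitely many such poles, then $T(r)=O(\log r)$ on an unbounded set, so the solution is rational. Otherwise two of them have the same series, and the solution is periodic. It is not elliptic, because $x$ has no zeros. A period strip contains finitely many of these poles, so $T(r)=O(r)$ on an unbounded set. An essential singularity at $\e^{\delta t}=0$ or $\infty$ would give $T(r)/r\to\infty$, by Picard's theorem.
\end{proof}

Now let $D\ne0$ and $xyz\not\equiv0$, and let the solution be rational in $\tau$. We call $\tau=0$ and $\tau=\infty$ the \emph{ends}. The variables are finite there, because their logarithmic derivatives are. Let $(a,b,c)$ and $(a',b',c')$ be the orders of $(x,y,z)$ at $0$ and at $\infty$. Put $x_+=x|_{\tau=0}$ and $x_-=-x|_{\tau=\infty}$, and let $W_x$ be minus the sum of the residues of $x$ in a period strip. We use the same notation for $y$ and $z$. The residue theorem gives
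\[
x_++x_-=W_x.
\]
In the form (\ref{N}) we also have
\begin{equation}\label{end}
a=y_++z_++\lambda,\qquad b=x_++Az_++\mu,\qquad c=Bx_++Ey_++\nu.
\end{equation}
Changing the signs of $t$, the variables and the rates exchanges the ends. Thus every statement about $\tau=0$ has a counterpart at $\tau=\infty$.

\begin{lemma}\label{ends}
Let $k$ be the least of the orders of $x-x_+$, $y-y_+$ and $z-z_+$ at $\tau=0$.
\begin{enumerate}[label=(\alph*)]
\item If a linear form in $x,y,z$ has degree $d\geq1$ as a rational function of $\tau$, then $k\le d$.
\item If at least two variables vanish at $\tau=0$, then $k$ is the least order of a vanishing variable.
\item In (\ref{N}), if only $y$ vanishes at $\tau=0$ and $b>k$, then $k^2=Bx_+z_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rational function of degree $d$ takes no value with multiplicity above $d$, which gives (a). If $x$ and $y$ vanish and $z$ does not, then $z'/z=a_{31}x+a_{32}y$, so $z-z_+$ has order at least $\min(a,b)$. This gives (b). In (c), the coefficients $\xi,\eta$ of $\tau^k$ in $x,z$ are not both zero, and they satisfy $k\xi=x_+\eta$ and $k\eta=Bz_+\xi$.
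\end{proof}

\section{Reducible solutions and lines}\label{red}

If $z\equiv0$ or $a_{13}=a_{23}=0$, then $(x,y)$ solves a two-dimensional system. This is triangular when $a_{12}a_{21}xy\equiv0$. Otherwise we scale it to
\begin{equation}\label{2D}
x'=x(y+\lambda),\qquad y'=y(x+\mu).
\end{equation}
Here $m(r,x)+m(r,y)=S(r,x)+S(r,y)$, so a non-constant solution has a pole. Both residues at a pole are $-1$. Since $(y-x)'=\mu y-\lambda x$, we get $\lambda=\mu$ and $y-x=K_1\e^{\lambda t}$. Integrating the equation for $z$ gives class (a).

If a solution lies on a line, take a non-constant variable $w$ as the coordinate on it. Then $w'$ is a polynomial in $w$ of degree at most two, divisible by each non-constant variable. This gives class (b).

\emph{From now on we assume that $xyz\not\equiv0$, that no column of $(a_{ij})$ vanishes, and that the solution does not lie on a line.}

\section{Case $D=0$}

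If neither product in $D$ vanishes, the system scales to (\ref{Sk}) with $c_1c_2c_3\neq0$. If both vanish, then up to permutation either the third row is zero, or the system scales to (\ref{Ch}) with $A\ne0$.

\subsection{A zero row}

The system is (\ref{N}) with $B=E=0$, and $z=K\e^{\nu t}$. If $(1-A)z\equiv\mu-\lambda$, then (\ref{diff}) gives R1. Assume otherwise. By the discussion of (\ref{2D}), $\nu\ne0$.

Every pole is a simple pole of $x$ and $y$ with residue $-1$, and satisfies (\ref{compat}). Also $m(r,x)+m(r,y)=O(r)+S(r)$. Hence $T(r)=O(r)$. If there were no poles, $x'/x$ and $y'/y$ would be constant and we would have a line. So there is a pole, and $A\ne1$.

The ratio $\rho=x/y$ is entire without zeros, so $\rho=K_1\e^{kt}$. Logarithmic differentiation gives
\[
(1-\rho)y=k_0+(A-1)z,\qquad k_0=k+\mu-\lambda.
\]
Since $\rho=1$ at the poles and $\rho\equiv1$ is excluded, $k\neq0$. If $k_0\ne0$, each zero of the right side is a zero of $1-\rho$. Then $k/\nu\in\mathbb Z$, and the solution is rational in $z$. If $k_0=0$, each zero of $1-\rho$ is a pole, so (\ref{compat}) gives $\nu/k\in\mathbb Z$.

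As $x$ and $y$ have no zeros, in both cases we may normalise so that
\[
x=\frac{-\tau^a}{\tau-1},\qquad y=\frac{-\tau^b}{\tau-1},\qquad z=K\tau^n,
\]
with integers $a\ne b$ and $n\ge1$. The first two equations become
\[
z+\lambda=a-1+\frac{\tau^b-1}{\tau-1},\qquad Az+\mu=b-1+\frac{\tau^a-1}{\tau-1}.
\]
They force $b=2$, $z=\tau$, $a\in\{0,1\}$ and $A=0$. This is C3.

\subsection{The food chain}\label{chain}

In (\ref{Ch}), put $h=x+y$ and $L=z-h$. Then $z,h\in\M$. Every pole is a simple pole of both $z$ and $h$, with $\res h=-1$, $\ord x=\res z$ and $\ord y=A\res z$.

\emph{Let $A\ne1$.} The orders of $x$ and $y$ differ, so only $\px$ and $\py$ poles occur, with $\alpha=-1/A$ and $\beta=-A$. Taking residues in
\[
(x+y/A-z)'=\lambda x+\mu y/A-\nu z
\]
shows that they require $\mu=\nu$ and $\lambda=\nu$ respectively. If both types occur, then $A=-1$ and the rates are equal. This is the case $(\frac12,\frac12,0)$ of (c). All its solutions are meromorphic, since $xy=K_1\e^{2\lambda t}$ and $x-y-z=K_2\e^{\lambda t}$ give Riccati equations for $x$ and $y$.

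By symmetry, we may now assume that there are no $\px$ poles. Let $f=(A-1)z+\mu-\lambda$. It is not identically zero, as constant $z$ gives a line. Also $yf=h'-(z+\lambda)h\in\M$. If $\py$ were not abundant, then $z$, $h$, $yf$ and hence $y$ would be small, which is impossible. So $\py$ is abundant and $\lambda=\nu$.

The function $L$ is entire, so $L$ and $g=yf=\lambda L-L'$ are small. As $g$ has order $\beta-1$ at each pole, Lemma \ref{small} gives $A=-1$. With $\epsilon=(\mu-\lambda)/2$, logarithmic differentiation of $g=-2y(z-\epsilon)$ gives
\[
z(z-L+\lambda)=(z-\epsilon)(z-\mu+g'/g).
\]
Since $z$ is not small, we may compare coefficients. If $\epsilon=0$, we are in class (c). Otherwise $g'/g=\mu$ and $L=\lambda+\epsilon$. Then $g$ is constant, $\mu=0$ and $z'=z(z+\lambda/2)$. Scaling to $\lambda=2$ gives C4.

\emph{Let $A=1$ and $\lambda=\mu$.} Then $y/x$ is constant and $(h,z)$ solves a system (\ref{2D}). Either $h\equiv0$, which is R3, or the rates are equal. In the latter case all solutions are meromorphic, and we are in class (c) with $c_3=c_1+c_2=0$.

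\emph{Let $A=1$ and $\lambda\ne\mu$.} Then $y=-\rho x$ with $\rho=K\e^{(\mu-\lambda)t}$, and
\[
h=(1-\rho)x,\qquad L'=\nu z-\lambda x-\mu y.
\]
A pole of $x$ is either double, with $\rho=1$, or simple. In the latter case the residue of $L'$ gives $(\nu-\mu)\rho=\nu-\lambda$. Hence $T(r)=O(r)$. The function $v=z/x$ is entire of exponential type, and $v'/v=\nu-\lambda-L$. Without double poles, $v$ has no zeros, so $L$ is constant, $L'=0$ and we have a line.

Thus there is a double pole. There $z=-2/u+z_1+\cdots$ and $h=-1/u+h_1+\cdots$, where the equations for $z'/z$ and $h'/h$ give
\[
-z_1/2=h_1+\nu,\qquad -h_1=z_1+(\lambda+\mu)/2.
\]
So $L_1=z_1-h_1$ is the same at all double poles, and $g=L'-L^2+2L_1L$ is entire. Now $v''+K_1v'+(g+K_2)v=0$ for suitable constants, so $g$ is a polynomial. It is constant, since otherwise $v$ would have order at least $3/2$ \cite[Ch.~5]{Laine}.

The equations also imply
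\[
L''-(\lambda+\mu)L'+\lambda\mu L=z\{L'-\nu L+(\nu-\lambda)(\nu-\mu)\}.
\]
Hence $x,y,z\in\C(L)$. As $\rho$ is not rational in $t$, we may take $L=K-\tau/(\tau-1)$. The function $z=x'/x-\lambda$ is finite at $\tau=0,\infty$, has no other zeros, and has negative residues. It therefore vanishes at just one of these points, say $\tau=0$, to an order equal to its number $n$ of poles.

It follows that $x=K\tau^\lambda(1+O(\tau^n))$ and $\rho=\tau^{\mu-\lambda}$. Since $h=z'/z-\nu$ is finite at $\tau=0,\infty$, the rates $\lambda,\mu$ are integers in $[0,n+1]$. From $h=z-L$ we get
\[
K(\tau^\lambda-\tau^\mu)=K_1-\tau-\tau^2-\cdots-\tau^{n-1}+O(\tau^n),
\]
so $n\le2$. If $n=2$, then $x=K\tau^\lambda(1-\tau)^{-2}(1+2\tau)^{-1}$. The two residues of $h$ agree only if $(-\frac12)^{j-1}-\frac32j$ has the same value for $j=\lambda$ and $j=\mu$. Its values for $j=0,1,2,3$ are distinct. So $n=1$, which gives C5.

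\subsection{Skew-symmetric systems}

In (\ref{Sk}), let $\sigma=c_1+c_2+c_3$ and $H=x+y+z$. Then $H'=\lambda x+\mu y+\nu z$, and $c_1x'/x+c_2y'/y+c_3z'/z$ is constant. A multiple pole of one variable is a pole of the same order of all three. So multiple poles and $\po$ poles require $\sigma=0$. A $\pz$ pole requires $c_3(\gamma+1)=\sigma$ and, by the residue of $H'$, $\lambda=\mu$. Put
\[
f=x'/x-y'/y=c_3H-\sigma z+\lambda-\mu,\qquad U=c_2x-c_1y\in\M.
\]
Then $c_1yf=U'-Ux'/x\in\M$. Consequently,
\begin{equation}\label{star}
\text{if $f$ is small and $f\not\equiv0$, then } x,y,z\in\M.
\end{equation}
If the poles had counting function $S(r)$, this would force $f\equiv0$. By symmetry all ratios would be constant, giving a line. So their counting function is not $S(r)$.

\emph{Let $\sigma=0$.} The variables have the same poles and no zeros, and none is small. The function $H$ is entire and small. Equal rates give class (c). Otherwise $H$ and $H'$ are independent linear forms, so the variables are constant multiples of $w-e_1$, $w-e_2$, $w-e_3$, for one function $w$ and small $e_j$. By Nevanlinna's theorem on three small functions \cite[Theorem 2.5]{Hay}, two of the $e_j$ coincide. Say $x/y$ is constant. Then $H$ is constant and $H'=0$, so we have a line.

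\emph{Let $\sigma\neq0$,} and scale to $\sigma=1$. Suppose first that only $\pz$ poles occur. Then $f$ is entire and small. If $f\equiv0$, then $y=-x$ and $c_3=1$. If $f\not\equiv0$, then $z$ is small by (\ref{star}), so Lemma \ref{small} gives $\gamma=0$ and again $c_3=1$. The entire functions $h=x+y$ and $z$ now satisfy
\[
h'=h(c_1z+\lambda),\qquad z'=z(\nu-c_1h).
\]
They are not both constant, so $h\equiv0$ by section \ref{red}. This is R2.

Suppose next that $\px$ and $\pz$ poles both occur. The rates are equal, $c_1=1/(\alpha+1)$ and $c_3=1/(\gamma+1)$. If $\alpha\gamma=0$, or if $\py$ poles also occur, we are in class (c). In the remaining case, all $c_j$ are positive rationals and $y$ has no zeros. We show that this is impossible.

The functions $(X,Y,Z)=\e^{-\lambda t}(x,y,z)$ satisfy $X+Y+Z=K$ and $X^{c_1}Y^{c_2}Z^{c_3}=K_1\neq0$. They therefore define a non-constant holomorphic map from $\C$ to the compact Riemann surface $\Gamma$ of an algebraic curve. The map omits the zeros of $Y$, so $\Gamma$ is a sphere. It also omits the poles of
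\[
\omega=\frac{dX}{X(c_3Y-c_2Z)}=\frac{dY}{Y(c_1Z-c_3X)}=\frac{dZ}{Z(c_2X-c_1Y)},
\]
because $\omega$ pulls back to $\e^{\lambda t}dt$.

Where one of $X,Y,Z$ is zero or infinite, one of them vanishes and the other two have opposite principal parts. So $\omega$ is regular there. Hence its poles lie over the equilibrium $K(c_1,c_2,c_3)$, with $K\ne0$. On the plane $X+Y+Z=K$, this equilibrium has the non-zero eigenvalues $\pm K\sqrt{-c_1c_2c_3}$. The poles of $\omega$ are therefore simple, so there are at least two. Three points are thus omitted, contradicting Picard's theorem.

\section{Case $D\ne0$}\label{Dn0}

Now $\C[x,y,z]\subset\M$. So some type of pole is abundant, and a polynomial that is regular at all poles of abundant types is small. Each heading below names those of $\px,\py,\pz$ that are abundant.

If none of these three is abundant, then $y_0x-x_0y$ and $z_0x-x_0z$ are small and have fixed values at the $\po$ poles. Lemma \ref{small} then gives a line.

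\subsection{$\pz$ poles}

We use (\ref{N}). If $\po$ is not abundant, Lemma \ref{small} makes $z$ constant, and we have a line. So $\po$ is abundant, and the same lemma makes $f=y-x+(1-A)z$ constant. Eliminating $y$ from $f'=0$ shows that
\begin{equation}\label{quad}
\{(A-1)(\gamma+1)z+\mu-\lambda\}\,x\quad\text{is a polynomial in $z$ of degree at most $2$.}
\end{equation}

Let $A\ne1$. By (\ref{iff}) and (\ref{quad}), the equation $z'=z\{E(y-x)-\gamma x+\nu\}$ is a Riccati equation for $z$ with constant coefficients. So $\gamma\le1$, and $z$ may be taken to be a M\"obius function of $t$ or $\tau$. By (\ref{quad}), there is one $\pz$ pole, one $\po$ pole and no other pole in a period.

Both $x$ and $y$ are zero-free. If they were rational in $t$, this would give $x=y$ and hence $A=1$. So they are rational in $\tau$. Place the poles at $\tau=1$ and $\tau=s$, and, if $\gamma=0$, place the zero of $z$ at $\infty$. Solving (\ref{res}) at the two poles gives C1.

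Let $A=1$. Then $\gamma=-D\ge1$ and $\lambda=\mu$, so (\ref{diff}) gives $y=x$. If $z_1$ is the constant term of $z$ at the $\po$ poles, then $z_0z'+z^2-2z_1z$ is small. For $\gamma\ge2$ it vanishes at the $\pz$ poles, hence identically, and then $z$ could have no zeros. So $\gamma=1$ and $x=\nu-z'/z$. The equation for $x$ becomes
\[
g'-2\nu g=\nu(\lambda-\nu)z,\qquad g=z'-\tfrac12z^2-\lambda z.
\]
The left side cannot have a simple pole. So $\nu(\lambda-\nu)=0$, and we obtain R4.

\subsection{$\pz,\px$ poles and $\lambda=\mu=\nu$}\label{two}

In this subsection and the next two, we may exchange $x$ and $z$ to arrange $a_{13}\neq0$. The system is then (\ref{N}) with $AE\ne0$. The form $L=x-y+(A/E)z$ is regular at the $\px$ and $\pz$ poles. Let $\partial$ denote differentiation along the homogeneous system. Then $\partial L=(D/E)xz$, so $L$ has a non-zero residue $L_0$ at any $\po$ pole. When such poles occur, put
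\begin{equation}\label{G}
G=L^2+L_0\,\partial L,\qquad \Phi=2L+L_0\{Bx+(1+E)y+z\},\qquad\text{so that}\quad \partial G=(D/E)xz\Phi.
\end{equation}
The residues of $\Phi$ at the $\px$ and $\pz$ poles are $L_0(\alpha-1)$ and $L_0(\gamma-1)$.

Let the rates be equal, so that $\alpha,\gamma\ge1$. If $\po$ is not abundant, then $xz$ is small, and Lemma \ref{small} gives $\alpha=\gamma=1$. Suppose that $\po$ is abundant. By the last paragraph of section \ref{local}, $G$ is regular at the $\po$ poles, so $G$ and $\partial G=G'-2\lambda G$ are small. Moreover $\partial G$ vanishes at these poles if $2$ is a resonance, and $G$ vanishes there otherwise. In either case $\Phi\equiv0$, so again $\alpha=\gamma=1$.

It follows that $B=-1-E$ and $A=-E/(1+E)$. Hence $\beta=1$, and we are in class (c).

\subsection{$\pz,\px$ poles and unequal rates, with $\po$ not abundant}\label{twob}

By (\ref{iff}) and symmetry, we may assume that $\alpha=0$, which implies $a_{13}\ne0$. Then $\mu\ne\nu$, $E=-A$, $B=A-\gamma\ne1$ and $L=x-y-z$. The equations for $x$ and $z$ read
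\begin{equation}\label{xz}
x'=x(x-L+\lambda),\qquad z'=z\{A(z+L)-\gamma x+\nu\}.
\end{equation}
Put $x_*=(\nu-\mu)/(1-B)\ne0$ and $z_*=(\mu-\lambda)/(1-B)$, so that $\gamma z_*=0$. Differentiating $L$ gives
\begin{equation}\label{R}
R:=(x-x_*)(z-z_*)=\frac{L'-\mu L}{1-B}+x_*z_*.
\end{equation}
At a $\px$ pole, $x=x_*$ and $\res z=-1/A$. Hence
\[
\Psi:=AR+x_*(x_*-L+\lambda)
\]
vanishes there. Substituting $z=z_*+R/(x-x_*)$ in (\ref{xz}) gives
\begin{equation}\label{alg}
\{(\gamma-1)R-z_*(Az_*+AL+\nu)\}(x-x_*)^2+\{R'-((A-1)L+\kappa)R\}(x-x_*)=R\Psi,
\end{equation}
where $\kappa=(2-\gamma)x_*+2Az_*+\lambda+\nu$. These formulas hold whether or not $\po$ is abundant.

Suppose that it is not. Then $L$ and $R\not\equiv0$ are small, so the three coefficients in (\ref{alg}) vanish. Thus $\gamma\le1$, the function $R$ is a polynomial of degree one in $L$, and $R'=((A-1)L+\kappa)R$. By (\ref{R}), $R'$ is also affine in $L$. So $L$ is constant if $A\ne1$.

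If $A=1$, then $\gamma=1$ and $\kappa=2\nu$, and the two relations read $L'=\nu(L-x_*)=2\nu(L-\nu)$. Again $L$ is constant. Then $R'=0$ gives $\nu=0$, and we obtain R5.

If $A\ne1$, then $x$ is a M\"obius function of $t$ or $\tau$, and $y,z\in\C(x)$. The zero-free function $y$ has two poles, whose residues $-1$ and $1/A$ have non-zero sum. So $y$ is rational in $\tau$ with a double zero at one end, say $\tau=0$. Equation (\ref{res}) now gives C2.

\subsection{$\pz,\px$ poles and unequal rates, with $\po$ abundant}

We keep the notation of section \ref{twob} and put $\theta=x_0$. Then (\ref{res}) gives (\ref{theta}) and $L_0=\theta+1$.

\medskip\noindent\emph{Step 1: $L$ satisfies an autonomous Riccati equation.} Let $L_1$ be the constant term of $L$ at the $\po$ poles. Then $g=L_0L'+L^2-2L_1L$ is small. If $2$ is not a resonance, $g$ has a fixed value at these poles and is constant.

Suppose that $2$ is a resonance, with parameter $\xi$. At a $\po$ pole, $g$ and $g'$ are affine in $\xi$, while $g''$ equals $\kappa_2\xi^2$ plus an affine function of $\xi$. Here $\kappa_2$ is the value of $\partial^2G$ at $u=0$ on the series of the homogeneous system with $\xi=1$. If $g$ is not constant, its value at the pole must depend on $\xi$. Lemma \ref{small} then expresses $g'$ as an affine function of $g$, and $g''$ as a polynomial in $g$ that is quadratic if $\kappa_2\ne0$. This forces $\kappa_2=0$.

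The homogeneous series is odd, of the form $v_0/u+v_2u+\cdots$, with $v_0,v_2\in\C^3$ independent. If $\kappa_2=0$, then (\ref{G}) gives $\Phi=O(u^5)$ and $\partial\Phi=O(u^4)$ on it. So $v_0$ and $v_2$ span the plane $\Phi=0$. Up to $O(u^5)$ the series lies in this plane, with coordinates of orders $-1$ and $1$. The three quadratic monomials in these coordinates have orders $-2,0,2$, so the quadratic form $\partial\Phi$ vanishes on the plane. Thus $\partial\Phi=\Lambda\Phi$ for a linear form $\Lambda$. Explicitly,
\begin{gather*}
\Phi=\phi_1x+\phi_2y+\phi_3z=(\theta+2-\gamma)x-(1+\gamma\theta)y+(\theta-1)z,\\
\partial\Phi=(\phi_1+\phi_2)xy+(\phi_1+B\phi_3)xz+A(\phi_2-\phi_3)yz.
\end{gather*}
No squares appear, so $\Lambda$ and $\Phi$ have no variable in common. The coefficient of $yz$ is non-zero, and $\Phi(v_0)=0$ shows that $\Phi$ involves at least two variables. So $\Lambda$ is a multiple of $y$ or of $z$.

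In the first case, $\gamma\theta=-1$ and $A=-1$, contrary to (\ref{theta}). In the second, $\theta=\gamma=A=1$ and $z_0=-2$. Then $(y-x)'=(z+\lambda)(y-x)$ gives $y-x\not\equiv0$ a double pole, which is impossible. Hence $g$ is constant.

\medskip\noindent\emph{Step 2: the form of the solution.} We may now take $L=(\theta+1)w+K$, with $w=1/t$ or $w=\tau/(\tau-1)$. Both $R$ and $\Psi$ are quadratic polynomials in $w$. By (\ref{alg}), the solution is algebraic over $\C(w)$, so it is rational in $t$ or in some $\e^{t/n}$. Every type that occurs is then abundant, so there are no $\py$ poles.

Suppose that the expansions at two $\po$ poles differ, first at relative order $k\ge2$. Say $x$ and $z$ differ by factors $1+\xi u^k+\cdots$ and $1+\eta u^k+\cdots$. As $L$ and $R$ have the same expansions, $\eta=-\xi\ne0$. Then (\ref{xz}) gives $k=\theta$ and $k=(\gamma-1)\theta-1$. Hence $(\gamma-2)k=1$, a contradiction. The solution is therefore rational in $w$.

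Let $m,p\ge1$ be the numbers of $\px$ and $\pz$ poles in the $w$-plane. The former are zeros of $\Psi$, so $m\le2$. Summing residues gives
\begin{equation}\label{W}
W_x=p-\theta,\qquad W_z=(m+1+\theta)/A,\qquad W_y=p+1-W_z.
\end{equation}
In particular, $W_x=W_y=0$ implies $\gamma p=m+1$ and $1-A=-m/(p+1)$.

If $w=1/t$, then $x$ and $y$ are $O(t^{-2})$ at infinity, so $W_x=W_y=0$. Then $z(\infty)\neq0$ and $\lambda=\mu$. But $\lambda=-z(\infty)$ and $\mu=-Az(\infty)$, while $A\ne1$. So $w=\tau/(\tau-1)$, $w'=w(1-w)$, and the ends are $w=0,1$.

\medskip\noindent\emph{Step 3: conditions at the ends.} Counting zeros gives
\[
a+a'=p+1,\qquad b+b'=m+p+1,\qquad c+c'=m+1-\gamma p.
\]
Since $L$ has degree one, Lemma \ref{ends} holds with $k=1$ at both ends. We will use its part (b) without further mention. If $\gamma\geq1$, then (\ref{end}) gives
\begin{equation}\label{ab}
a-b=y_+-x_++(1-A)z_+.
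\end{equation}
If $b\ge3$, we can write $x=x_++\xi_1w+\xi_2w^2+\cdots$ and $z=z_++\eta_1w+\xi_2w^2+\cdots$, with $\xi_1-\eta_1=\theta+1$. The equations for $x$ and $z$ give
\begin{equation}\label{test}
\begin{aligned}
(1-a)\xi_1&=x_+\eta_1,&\qquad (2-a-x_+)\xi_2&=\xi_1(1+\eta_1),\\
(1-c)\eta_1&=Bz_+\xi_1,& (2-c-Bz_+)\xi_2&=\eta_1(1+B\xi_1).
\end{aligned}
\end{equation}
If $a=p+1$, then $x=\theta w^{p+1}/P$ with $P$ monic. Its residues at the zeros of $P$ are $-1$, so
\begin{equation}\label{P}
\theta w^p+(1-w)\,dP/dw=(\theta-p)P.
\end{equation}
This determines $P$ when $\theta\notin\{1,\dots,p\}$. For $p=1$ it gives $P=w+1/(\theta-1)$.

\medskip\noindent\emph{Step 4: $z$ does not vanish at both ends.} Otherwise $\theta=-m-1$, $W_x=m+p+1$ and $W_y=p+1$. So $x$ and $y$ each vanish at only one end. Say $b=m+p+1$, which forces $c=1$.

If $a=p+1$, then (\ref{test}) gives $\xi_2=\eta_1=m$, so $p=1$. But (\ref{P}) gives $\xi_2=\theta(\theta-1)\ne m$.

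If $a'=p+1$, then $c'=1$, so $m=\gamma p+1$. By (\ref{end}) at the two ends, $\lambda=\mu=0$. Thus $(\gamma,p,m)=(1,1,2)$, $B=2$ and $x_+=4$. Now (\ref{test}) gives $\eta_1=-2/3$, $\xi_1=-8/3$, and the incompatible values $4/9$ and $26/9$ for $\xi_2$.

\medskip\noindent\emph{Step 5: $z$ vanishes at exactly one end.} Say $c>0=c'$, so that $W_z\ne0$.

Let $\gamma=0$. By Step 4 with $x$ and $z$ exchanged, $x$ also vanishes at only one end. Both $x$ and $z$ have order at least two where they vanish. Since two variables must share an end, $y$ vanishes at both ends. Then $b=1$, $b'\ge2$ and $a'=0$. Lemma \ref{ends}(c) at $\infty$ and the equation $W_y=0$ give
\[
(p-\theta)(m+1+\theta)=1,\qquad(\theta+1)(m+1+\theta)=(p+1)\theta.
\]
Their sum is $(p+1)(m+1)=1$, which is false.

Let $\gamma\ge1$, so that $\lambda=\mu\neq\nu$. We cannot have $a=b=0$, since then $a',b'\ge2$. Suppose that exactly one of $x,y$ vanishes at $\tau=0$. Then $\lambda=\mu=0$ by (\ref{end}). That variable cannot also vanish at $\infty$, as this would give $\nu=0$. So (\ref{ab}) reads $m+p+1=W_x$ or $p+1=W_y$, and either equation gives $W_z=0$.

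Hence $a=b>0$. Then $b'=a'+m>0$, so $W_y=0$. As $\gamma p\ne m+1$, we have $W_x\ne0$. Thus $a=b=p+1$, $c=1$ and $m=\gamma p$. The coefficient of $\tau^2$ is non-zero in $L$ and zero in $z$, so $p=1$. Now $W_y=0$ becomes
\[
\theta^2-\gamma\theta+\gamma+1=0,\qquad \gamma=m\in\{1,2\}.
\]
For $\gamma=2$, Lemma \ref{ends}(c) at $\infty$ also gives $2\theta^2-5\theta+5=0$, and the two quadratics have no common root. For $\gamma=1$, equation (\ref{P}) and the residue of $z$ at the $\px$ pole give S1.

\medskip\noindent\emph{Step 6: $z$ vanishes at neither end.} Then $\gamma p=m+1$, so $(\gamma,p)$ is $(2,1)$, $(3,1)$, $(1,2)$ or $(1,3)$. By (\ref{W}),
\[
W_y=-\frac{(\theta-\gamma)(\theta-p)}{(\gamma+1)\theta}.
\]

Let $\theta=p$. Then $x$ and $y$ vanish at both ends. At each end one of their orders is $1$, and by (\ref{ab}) the other is not. If $p=1$, then $b,b'\ge2$, so $m=2$ and $\gamma=3$. This gives $y_0=-1-z_0=0$, which is impossible. So $\gamma=1$, and we may take $a=1$ and $b=2p-1$. By (\ref{ab}), $z_+=2(p+1)$.

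For $p=3$, equations (\ref{test}) give $\xi_1=-4/3$, $\eta_1=-16/3$, and the incompatible values $52/9$ and $8/9$ for $\xi_2$. For $p=2$, exchange the ends. Then $x=2w^2(w-1)/P$, whose residues force $P=w^2-K$. Also $z=-9P/(4Q)$ with $Q$ monic and linear, and $z$ equals $-3$ at $w=0$ and $-6$ at $w=1$. This gives S2.

Let $\theta\neq p$. Then $x$ vanishes at only one end, say $a'=p+1$. So $b'\le1$, $b\ge2$, and Lemma \ref{ends}(c) gives $Bx_+z_+=1$. In particular $\theta\ne\gamma$, so $W_y\ne0$ and $b=(\gamma+1)p$. We have $x_+=p-\theta$, and (\ref{ab}) gives $(1-A)z_+=-(\theta+\gamma p)$. The equation $Bx_+z_+=1$ and the result of eliminating $\xi_1,\eta_1,\xi_2$ from (\ref{test}) now yield
\begin{align}
(\theta-\gamma)(\theta-p)(\theta+\gamma p)&=1-\gamma\theta,\label{e1}\\
(2-x_+)\{(\theta-\gamma+1)x_+-1\}&=p(2x_+-1).\label{e2}
\end{align}
For $(\gamma,p)=(1,3)$, (\ref{e1}) gives $\theta^2=8$, and then (\ref{e2}) gives $\theta=3$, a contradiction. For $(3,1)$, the equations are $(\theta-2)(\theta^2+\theta-4)=0$ and $(\theta-2)(\theta^2-2)=0$, so $\theta=2$. For $(2,1)$ and $(1,2)$, (\ref{e1}) gives $\theta^3-\theta^2-2\theta+3=0$ and $\theta^2=3$ respectively.

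In each surviving case, exchange the ends. Then (\ref{P}) fixes $x$, the end values fix $L$ and the rates, and (\ref{R}) fixes $z$. We obtain S5, S3 and S4.

\subsection{$\pz,\px,\py$ poles and $\lambda=\mu=\nu$}

Here $\alpha,\beta,\gamma\ge1$. We claim that the left side $\Sigma$ of (\ref{sum}) exceeds $1$. If there is a $\po$ pole, it has a resonance $k\geq2$, since otherwise the solution lies on a line. Then $\Delta=k(k-1)>0$, and (\ref{sum}) proves the claim.

Otherwise, let $N_x,N_y,N_z$ be the counting functions of the three types, and let $N$ be their sum. The First Main Theorem for $x$ gives $(\alpha+1)N_x\le N+S(r)$, and similarly for $y$ and $z$. So $\Sigma\ge1$. Taking determinants in (\ref{res}) for the three types gives
\[
(\alpha+1)(\beta+1)(\gamma+1)(\Sigma-1)=D^2\Big/\prod_{i\ne j}a_{ij}\ne0,
\]
which proves the claim.

Up to order, $(\alpha,\beta,\gamma)$ is therefore $(1,2,2)$, $(1,2,3)$, $(1,2,4)$ or $(1,n,1)$. In the last case $n=1$, as in section \ref{two}. So we are in class (c).

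\subsection{$\pz,\px,\py$ poles and unequal rates}\label{three}

By (\ref{iff}), we may assume that $\alpha=\beta=0$. In (\ref{N}), this means
\[
E=-A,\qquad B=-1/A,\qquad A^2-\gamma A+1=0.
\]
Thus either $\gamma=2$ and $A=1$, or $A$ is a quadratic irrational with conjugate $1/A$. At any $\po$ pole, (\ref{sum}) gives $\Delta=(\gamma+1)/(\gamma+2)$, so the series there is unique. At the $\px$ poles, $x=x_*\neq0$ as before, and the series has the single parameter $\zeta=(y+z)(t_0)$.

Let $A=1$, and put $h=y-x$ and $\rho=x/y$. Then $h'=(z+\lambda)h$, which excludes $\po$ poles because $z_0=-3/2$. Also $\rho'=h\rho$, and
\[
J=\frac{xyz}{h^2}=\frac{z\rho}{(1-\rho)^2}
\]
satisfies $J'=\nu J$. At the $\px$ poles, $J=-x_*=(\lambda-\nu)/2$. If $\nu=0$, then $J=\lambda/2$ and $h'=\frac\lambda2(\rho-1/\rho)'$, which integrates to R6. We exclude the case $A=1$, $\nu=0$ from now on.

\medskip\noindent\emph{Step 1: the solution satisfies a polynomial equation.} The polynomials $F(x,y,z)$ of degree at most $d$ form a space of dimension $d^3/6+O(d^2)$. We require that $F=O(u)$ on the Laurent series of each type that occurs, identically in the parameters. The coefficient of $u^{j-d}$ has weighted degree at most $j$. So a type with at most one parameter imposes $O(d^2)$ linear conditions. Only $\pz$ can have two parameters. Their weights are then $1$ and $\gamma+1\ge2$, so it imposes at most $d^3/12+O(d^2)$ conditions.

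For large $d$ there is therefore such a polynomial $F\ne0$. On our solution it is entire, hence small, and it vanishes identically by Lemma \ref{small}.

\medskip\noindent\emph{Step 2: $\zeta$ takes finitely many values.} It suffices to show that the three $\px$ series, with $\zeta$ an indeterminate, are algebraically independent over $\C$. Some coefficient of $F$ on them is then a non-zero polynomial in $\zeta$, and it vanishes at every value that occurs.

Put $u=\sigma/\zeta$. The degree bounds, together with $x'/x=y+z+\lambda$, show that $x$, $y/\zeta$ and $z/\zeta$ lie in the ring $\C[1/\zeta]((\sigma))$. Their reductions $X,Y,Z$ at $1/\zeta=0$ satisfy
\[
\frac{dY}{d\sigma}=AYZ=-\frac{dZ}{d\sigma},\qquad Y+Z=1,\qquad \frac{dX}{d\sigma}=X.
\]
Hence $X=x_*\e^\sigma$ and $Y/Z=-\e^{A\sigma}$.

If two elements $f_1,f_2$ of this ring have algebraically independent reductions, then $f_1,f_2,y$ are algebraically independent. To see this, divide a relation of degree $n$ in $y$ by $\zeta^n$ and reduce. For irrational $A$, take $f_1=y/z$ and $f_2=x$. For $A=1$, take $f_1=y/z$ and $f_2=y(J+x_*)$. Since $J=-x_*\e^{\nu u}$, the latter reduces to $-\nu x_*\sigma Y$, and $Y$ is rational in $\e^\sigma$. In both cases the reductions are independent, as required.

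By Lemma \ref{finite}, the solution is rational in $t$, or may be taken rational in $\tau$ with primitive period $2\pi\mathrm i$. Let $l\le1$ and $m,n,p\ge1$ be the numbers of $\po,\px,\py,\pz$ poles.

\medskip\noindent\emph{Step 3: $x$ and $y$ vanish at the same end, and only there.} The forms
\begin{equation}\label{forms}
x-y+Az,\qquad x-y-z,\qquad x+Ay+Az
\end{equation}
are non-constant, of degrees at most $l+m$, $l+n$ and $l+p$. So in Lemma \ref{ends},
\begin{equation}\label{k}
k\le l+\min(m,n,p).
\end{equation}

If $A=1$, then $J=K\e^{\nu t}$, so the solution is rational in $\tau$. Say $J\to\infty$ as $\tau\to\infty$. Then $\rho\to1$, so $x=\rho'/(1-\rho)$ and $y$ have non-zero limits there. Both vanish at $\tau=0$ only.

Let $A$ be irrational. Then
\[
W_x=p-nA-lx_0,\qquad x_0=\frac{A^2}{1+A}=\frac{(\gamma+1)A-1}{\gamma+2},
\]
and $W_y$ is obtained by replacing $n,A$ with $m,1/A$. Both numbers are irrational, hence non-zero. So the solution is rational in $\tau$, and $x$ and $y$ each vanish at one end only, to orders $l+n+p$ and $l+m+p$. If $\gamma=0$, the same applies to $z$. Two variables then share an end, contrary to Lemma \ref{ends}(b) and (\ref{k}). So $\gamma\ge1$, and (\ref{ab}) holds.

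Suppose that $y$ vanishes at $\tau=0$ and $x$ does not. Then $x_+=W_x$ and $(1-A)z_+=W_x-b\ne0$. By Lemma \ref{ends}(c),
\[
k^2A(A-1)=W_x(W_x-b).
\]
If $l=1$, multiplying by $(1+A)^2$ shows that $1+A$ divides $A^4$ in $\mathbb Z[A]$. This is impossible, as their norms are $\gamma+2$ and $1$. If $l=0$, the equation is $k^2(A^2-A)=(nA-p)(nA+m)$. Comparison with the minimal polynomial of $A$ gives $k^2=n^2+mp$, contrary to (\ref{k}).

\medskip\noindent\emph{Step 4: conclusion.} Let $x$ and $y$ vanish at $\tau=0$. By (\ref{k}) and Lemma \ref{ends}(b), so does $z$, and $c=k$. Hence $a=b=\lambda$, $m=n$ and $a=l+m+p$.

The first and third forms in (\ref{forms}) equal $K\tau^c(1+O(\tau^{a-c}))$. After division by $\tau^c$, their degrees are still at most $l+m$ and $l+p$. So $a-c\le l+\min(m,p)$. With (\ref{k}), this gives
\[
\max(m,p)\le c\le l+\min(m,p),\qquad\text{while}\qquad c+c'=l+2m-\gamma p.
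\]
If $l=0$, then $c=m=p$ and $\gamma=1$.

If $l=1$, then $A$ is irrational. The function $x/y$ has degree $m$, and its logarithmic derivative $y-x+(1-A)z$ has order $c$ at $\tau=0$. So $c\le m$, and hence $c=m\in\{p,p+1\}$. Also $c'=0$, since otherwise (\ref{ab}) at $\infty$ would equate the conjugate irrationals $W_x$ and $W_y$. Thus $\gamma p=m+1$. As $\gamma\ne2$, we get $(\gamma,p,m)=(3,1,2)$.

In both cases $a=b=2c$. The expansion at $\tau=0$ is determined by its three leading coefficients, so the solution is a function of $\tau^c$. The period is primitive, so $c=1$. Hence $l=0$ and $\gamma=m=n=p=1$. Placing the $\pz$ pole at $\tau=1$ and using (\ref{res}) gives S6.

\subsection{Completion of the proof}

We have shown that every non-constant meromorphic solution is in the list. Conversely, classes (a), (b), (d) and C3--C5 are checked by substitution. They are meromorphic because Riccati equations with entire coefficients have only meromorphic solutions. Class (c) is covered by section \ref{chain} and the result quoted in the introduction.

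In C1, C2 and S1--S6, the variables are finite at both ends and satisfy (\ref{res}) at every other point. For S1--S5, this amounts to checking that $x$ has residue $-1$ at the zeros of $P$, that $Az$ has residue $-1$ at the zeros of $Q$, and that $x-y-z$ is a polynomial in $w$. Residues are taken in $t$, with $dt=dw/(w-w^2)$. It follows that $x'/x-a_{12}y-a_{13}z$ and its two analogues have no poles on the $\tau$-sphere. They are therefore constants, and these constants are the rates. \qed

\section{Discussion}\label{disc}

Within the $ABC$ family, Theorem \ref{main} adds the following to \cite[Theorem 1.1]{MH}.
\begin{itemize}
\item \emph{Five one-parameter families of conics.} These are C1 with $\gamma=0$ and $\{a,b\}=\{0,2\}$, which contains (\ref{example}); C1 with $\gamma=1$ and $\{a,b\}=\{0,1\}$ or $\{0,2\}$; and C2 with $\gamma=0$ and $(a,c)=(0,0)$ or $(0,1)$. Only one member of these families appears in \cite{MH}, as its equation (45).
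\item \emph{Two Riccati families.} These are R4 and R5 with $\nu=0\ne\lambda$, of which \cite{MH} has only the rational members.
\item \emph{The isolated solution S2.} It has $(A,B,E)=(\frac43,\frac13,-\frac43)$, rates $(5,5,0)$ and, with $w=\e^t/(\e^t-1)$,
\[
x=\frac{6w^2(w-1)}{3w^2-5},\qquad y=\frac{15w(w-1)^3}{(3w^2-5)(4w-5)},\qquad z=-\frac{3(3w^2-5)}{4w-5}.
\]
\end{itemize}
The first of these families is lost in \cite[Section 6.3]{MH} at the point where a zero of the numerator of $y$ is taken to be a zero of $y$, although it can cancel against the denominator. The systems in which both products in $D$ vanish are not considered in \cite{MH}. They give R1, R3 and C3--C5, the last of which has double poles.

Several tools used here come from earlier work. The construction of small functions from the first Laurent coefficients follows Halburd and Wang \cite{HW} and Meng and Halburd \cite{MH}. From \cite{MH} we also took the division by types of pole, the forms $f$ and $L$, the Riccati expression $g$ and the use of $g''$ at a resonance. The comparison of the degree of a linear form with its order at an end, and a divisibility argument involving $\gamma+2$, appear there too.

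Two further steps replace the long eliminations of \cite{MH}. The dimension count and scaling limit in section \ref{three} give finitely many Laurent series without computing an auxiliary function. The end conditions of Lemma \ref{ends} and (\ref{test}) then reduce the search for periodic solutions to a few equations of degree at most three.

We have not treated systems with self-interaction terms. These admit poles of a single variable, and some are solved by Painlev\'e transcendents \cite{Maier}, so their classification must involve functions beyond those in Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{Kow} S. Kowalevski, Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe, \emph{Acta Math.} 12 (1889), 177--232.
\bibitem{BRGD} T. Bountis, A. Ramani, B. Grammaticos and B. Dorizzi, On the complete and partial integrability of non-Hamiltonian systems, \emph{Physica A} 128 (1984), 268--288.
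\bibitem{GMRSW} B. Grammaticos, J. Moulin-Ollagnier, A. Ramani, J.-M. Strelcyn and S. Wojciechowski, Integrals of quadratic ordinary differential equations in $\mathbb R^3$: the Lotka-Volterra system, \emph{Physica A} 163 (1990), 683--722.
\bibitem{CD} K. Constandinides and P. A. Damianou, Lotka-Volterra equations in three dimensions satisfying the Kowalevski-Painlev\'e property, \emph{Regul. Chaotic Dyn.} 16 (2011), 311--329.
\bibitem{Maier} R. S. Maier, The integration of three-dimensional Lotka-Volterra systems, \emph{Proc. R. Soc. A} 469 (2013), 20120693.
\bibitem{MH} T. Meng and R. Halburd, All meromorphic solutions of a 3D Lotka-Volterra system: detecting partial integrability, arXiv:2412.20304.
\bibitem{Hay} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.
\bibitem{Laine} I. Laine, \emph{Nevanlinna Theory and Complex Differential Equations}, de Gruyter, Berlin, 1993.
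\bibitem{Er} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation, \emph{J. Math. Phys. Anal. Geom.} 2 (2006), 278--286.
\bibitem{HW} R. Halburd and J. Wang, All admissible meromorphic solutions of Hayman's equation, \emph{Int. Math. Res. Not.} 2015, 8890--8902.
\end{thebibliography}

\end{document}
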